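\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\gin}{i}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}

\newtheorem{thm}{Theorem}
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qn}{Question}

\begin{document}

\title[Frames and subgroups of mapping class groups]{Frames of curves and finite index subgroups of genus one mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a torus with at least three punctures. Behrstock and Margalit proved that a finite index subgroup of the extended mapping class group $\Mod(S)$ can be injected into $\Mod(S)$ only by conjugation. We give a short proof, which treats all numbers of punctures at once and uses no adjacency graph, no arc complex, and no earlier rigidity theorem. We also give a quick counterexample for the torus with two punctures.
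\end{abstract}

\maketitle

\section{Introduction}

Write $S_{g,n}$ for the connected orientable surface with genus $g$ and $n$ punctures. For such a surface $S$, the \emph{extended mapping class group} $\Mod(S)$ consists of the isotopy classes of all homeomorphisms of $S$. This note concerns the genus one case of the following question.

\begin{qn}
If $\Gamma$ has finite index in $\Mod(S)$, must an injective homomorphism $\Gamma\to\Mod(S)$ be a conjugation?
\end{qn}

For injections whose image has finite index, the question goes back to Ivanov \cite{iv}, with low genus treated by Korkmaz \cite{ko} and Luo \cite{luo}. Arbitrary injections were studied by Irmak in genus at least two, starting in \cite{ir}, and by Bell--Margalit in genus zero \cite{bem}. Behrstock--Margalit \cite{bm} settled the cases that were left with the two theorems below, which we reprove.

\begin{main}\label{main1}
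Some isomorphism between finite index subgroups of $\Mod(S_{1,2})$ is not given by conjugation in $\Mod(S_{1,2})$.
\end{main}

\begin{main}\label{main2}
Let $S=S_{1,n}$ with $n\geq3$, let $\Gamma<\Mod(S)$ have finite index, and let $\rho:\Gamma\to\Mod(S)$ be an injective homomorphism. Then there is $f\in\Mod(S)$ with $\rho(g)=fgf^{-1}$ for all $g\in\Gamma$.
\end{main}

\p{Superinjective maps.} The vertices of the complex of curves $\C(S)$ are the isotopy classes of essential simple closed curves. A self-map $\phi$ of this vertex set is \emph{superinjective} if
\[ \gin(\phi(a),\phi(b))=0 \iff \gin(a,b)=0, \]
where $\gin$ is geometric intersection number. As in \cite{bm}, the substance of Main Theorem~\ref{main2} is:

\begin{thm}\label{si}
If $S=S_{1,n}$ with $n\geq3$, then each superinjective map of $\C(S)$ agrees with an element of $\Mod(S)$.
\end{thm}

Our proof rests on one configuration, which we call a \emph{frame}: $n$ disjoint curves, and one more curve meeting each of them once. We first show that $\phi$ preserves intersection number one, so that we may assume it fixes a frame. Twisting one curve of the frame about another gives $2n$ further curves, the \emph{diagonals}, and $\phi$ fixes either all of these or none. Now twist the whole frame about one of its curves. The new frame consists of old curves and old diagonals, and one of the old curves is a new diagonal. So the property of being fixed, diagonals included, passes from frame to frame, and it reaches every nonseparating curve.

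\p{Earlier proofs.} Behrstock--Margalit determine the topological types of curves from adjacency graphs of pants decompositions, treat $n=3$ separately, and extend $\phi$ to the arc complex using arguments from Korkmaz's thesis. They finish with the connectedness of ideal triangulations under flips. Shackleton \cite{sh} also uses adjacency graphs, followed by an induction on the complexity of the surface. Aramayona--Leininger \cite{al1} \cite{al2} and Hern\'andez Hern\'andez \cite{hh} exhaust $\C(S)$ starting from finite rigid sets.

The closest proof to ours is that of Irmak \cite{ir2}, which has the same outline: preserve intersection number one, fix a finite configuration, and induct over generators of the mapping class group. There, the first step goes through adjacency and nonadjacency in a pants decomposition, the configuration is a frame together with three more families of curves, and the generators include half twists. Here the first step uses a count of punctures instead, and the induction is reduced to the identity $d=T_c^{-1}(T_c(d))$. We note that \cite{sh}, \cite{al2}, \cite{hh} and \cite{ir2} allow more general maps than superinjective ones; we do not reprove those generalizations.

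\p{Borrowed ideas.} The count of punctures in Lemma~\ref{one} adapts the argument of \cite{bm} for $n=3$; we use it before any intersection number is known. The two disjoint arcs in that lemma come from Ivanov \cite{iv}. The pair of diagonals of two curves was used by Luo \cite{luo}. Lemma~\ref{side} is akin to \cite[Lemma 6]{sh}, and the test for consecutive curves in Lemma~\ref{frame} is Irmak's test for adjacency \cite{ir}. Induction over generators also appears in \cite{al2} and \cite{ip}.

\p{Conventions.} A \emph{curve} is a vertex of $\C(S)$, or its geodesic representative for a fixed hyperbolic metric. Curves $a$ and $b$ \emph{cross} if $\gin(a,b)>0$ and are \emph{disjoint} otherwise. A curve \emph{in} a subsurface is understood not to be parallel to its boundary. We write $\Mod^+(S)$ for the orientation preserving subgroup of $\Mod(S)$, and $\PMod(S)$ for the subgroup of $\Mod^+(S)$ that fixes every puncture.

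We use the basic properties of Dehn twists freely \cite[Chapter 3]{fm}. For $j,k\neq0$, the powers $T_a^j$ and $T_b^k$ commute exactly when $a$ and $b$ are disjoint, and they can be equal only if $a=b$. Also $gT_ag^{-1}=T_{g(a)}^{\pm1}$, with the plus sign exactly when $g$ preserves orientation.

\section{The co-Hopf property and commensurators}

We recall two consequences of Main Theorem~\ref{main2}. A group is \emph{co-Hopfian} if it is not isomorphic to a proper subgroup of itself. Its \emph{abstract commensurator} $\Comm$ is formed by the isomorphisms between its finite index subgroups, two of which are identified if they agree on a subgroup of finite index.

\begin{cor}
Let $S=S_{1,n}$ with $n\geq3$. Finite index subgroups of $\Mod(S)$ are co-Hopfian, and $\Comm(\Mod(S))\cong\Mod(S)$.
\end{cor}

The first statement, from \cite{bm}, holds because conjugate subgroups have equal index. For the second, due to Korkmaz \cite{ko}, it remains only to see that an element centralizing a finite index subgroup is trivial. Such an element commutes with a power of each Dehn twist, so it fixes every curve, and Lemma~\ref{faithful} applies.

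\section{Twice-punctured torus}

Realize $S_{1,2}$ as $\R^2/\Z^2$ with the points $(\pm\frac14,0)$ removed. The hyperelliptic involution $\iota(u,v)=(-u,-v)$ exchanges the punctures and is central in $\Mod^+(S_{1,2})$ \cite[Section 3.4]{fm}. It also commutes with the reflection $r(u,v)=(u,-v)$, so it is central in $\Mod(S_{1,2})$.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Send $g$ to $g$ if $g$ preserves orientation, and to $g\iota$ if it does not. Since $\iota$ is a central, orientation preserving involution, this is an automorphism of $\Mod(S_{1,2})$. It takes $r$, which fixes both punctures, to $r\iota$, which exchanges them. No conjugation does this.
\end{proof}

Central modifications of this kind are familiar from genus two; see \cite[Section 1]{bm}. (The remark on automorphisms of $\Mod(S_{1,2})$ in \cite[Section 4]{bm} has to be read modulo such modifications.)

\p{A nongeometric example.} Behrstock--Margalit, building on \cite{luo}, give an isomorphism that is not a conjugation on any finite index subgroup. For completeness we recall it. The quotient $S_{1,2}/\langle\iota\rangle$ is a sphere with one puncture $q$ and four branch points, which we regard as $S_{0,5}$. By Birman--Hilden \cite{bh}, passing to the quotient identifies $\PMod(S_{1,2})$ with the stabilizer of $q$ in $\Mod^+(S_{0,5})$. Let $\Gamma$ be the finite index subgroup corresponding to $\PMod(S_{0,5})$.

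The twist about a curve surrounding two branch points corresponds to $T_a^2$ with $a$ nonseparating. The square of the twist about a curve surrounding $q$ and one branch point corresponds to $T_z$ with $z$ separating. Some element of $\Mod^+(S_{0,5})$ carries the first curve to the second, and conjugation by it gives an automorphism of $\Gamma$ taking $T_a^{4k}$ to $T_z^k$ for all $k$. For $k\neq0$ these elements are not conjugate in $\Mod(S_{1,2})$.

\section{Proof of Theorem~\ref{si}}

From now on $S=S_{1,n}$ with $n\geq3$. In this section $\phi$ is a superinjective map of $\C(S)$. Given two distinct curves, some curve crosses exactly one of them, so $\phi$ is injective. Hence $\phi$ takes \emph{pants decompositions}, the sets of $n$ distinct disjoint curves, to pants decompositions. Recall that a curve disjoint from all members of a pants decomposition is itself a member.

\p{Frames.} A \emph{frame} is a set of curves $F=\{b,a_1,\dots,a_n\}$ in which the $a_i$ are distinct and pairwise disjoint, and $\gin(a_i,b)=1$ for all $i$.

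The $a_i$ are then nonseparating, so they cut the torus into $n$ annuli. As the $a_i$ are distinct, each annulus contains a puncture, and hence exactly one. The curve $b$ runs once across each annulus. So if the $a_i$ are numbered in cyclic order along $b$, a homeomorphism identifies $(S,F)$ with the model of Figure~\ref{model}: the torus is $\R^2/(n\Z\times\Z)$, the punctures are the points $(i+\frac12,\frac12)$, and
\[ b=\{v=0\},\qquad a_i=\{u=i\}. \]
The reflection $r(u,v)=(u,-v)$ fixes each curve of $F$. By change of coordinates, any curves $a,b$ with $\gin(a,b)=1$ occur as the curves $a_1,b$ of a frame.

\begin{figure}[htb]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(270,82)(-18,-4)
\put(0,0){\line(1,0){240}}
\put(0,60){\line(1,0){240}}
\multiput(0,0)(60,0){5}{\line(0,1){60}}
\multiput(30,30)(60,0){4}{\circle*{3}}
\put(60,30){\oval(84,22)}
\put(-12,-3){$b$}
\put(-12,57){$b$}
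\put(-4,67){$a_4$}
\put(56,67){$a_1$}
\put(116,67){$a_2$}
\put(176,67){$a_3$}
\put(236,67){$a_4$}
\put(84,45){$x$}
\end{picture}
\caption{A frame in $S_{1,4}$, and the curve $x$ of Lemma~\ref{one}. Opposite sides of the rectangle are identified.}
\label{model}
\end{figure}

We will need the classical fact that \emph{the Dehn twists about the curves of a frame generate $\PMod(S)$}. This is the genus one case of \cite[Corollary 2.11(i)]{lp}, and it follows from the Birman exact sequence.

\p{Intersection number one.} If $\gin(a,b)=1$, a regular neighborhood of $a\cup b$ is a one-holed torus $Y(a,b)$. Curves in a one-holed torus correspond to primitive homology classes up to sign, and their geometric intersection number is the absolute value of the algebraic one. In particular, exactly two curves in $Y(a,b)$ meet each of $a$ and $b$ once, namely
\begin{equation}\label{diag}
T_b(a)=T_a^{-1}(b)\qquad\text{and}\qquad T_b^{-1}(a)=T_a(b).
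\end{equation}
We call them the \emph{diagonals} of $a$ and $b$.

\begin{lem}\label{side}
Let $\gin(a,b)=1$ and $z=\partial Y(a,b)$. Then $\phi(a)$ and $\phi(b)$ lie in a one-holed torus or a thrice-punctured disk whose boundary is $\phi(z)$.
\end{lem}

\begin{proof}
The curves $\phi(a)$ and $\phi(b)$ cross. Let $Y'$ be the connected subsurface they fill: a regular neighborhood of their union, together with all complementary disks and once-punctured disks. Any curve disjoint from both can be isotoped off $Y'$.

The other side of $z$ is a disk $D$ with $n$ punctures. Choose curves $c_j$ in $D$ so that $P=\{a,z,c_1,\dots,c_{n-2}\}$ is a pants decomposition. A boundary curve $w$ of $Y'$ is disjoint from all of $\phi(P)$, so $w\in\phi(P)$. It is not $\phi(a)$, which crosses $\phi(b)$. It is not $\phi(c_j)$, since $c_j$ crosses some curve $d$ in $D$, and $\phi(d)$ can be isotoped off $Y'$. Thus $w=\phi(z)$.

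So $Y'$ is either $S$ or a component of $S$ cut along $\phi(z)$. Since $\phi(c_1)\neq\phi(z)$ can be isotoped off $Y'$, the curve $\phi(z)$ must separate, with $Y'$ as one of its sides. The only curve of $\phi(P)$ in $Y'$ is $\phi(a)$, so $Y'$ has one of the two stated types.
\end{proof}

\begin{lem}\label{one}
If $\gin(a,b)=1$, then $\gin(\phi(a),\phi(b))=1$, and $\phi$ takes the two diagonals of $a$ and $b$ to the two diagonals of $\phi(a)$ and $\phi(b)$.
\end{lem}

\begin{proof}
Extend $a=a_1$ and $b$ to a frame, and let $Y_i'$ be the subsurface that Lemma~\ref{side} provides for $a_i$ and $b$.

Suppose $\phi(b)$ separates. Then every $Y_i'$ is a thrice-punctured disk. Inside it, $\phi(b)$ and $\phi(a_i)$ bound twice-punctured disks $B$ and $A_i$, which must share a puncture. The disk $B$ is the genus zero side of $\phi(b)$, so it does not depend on $i$. The $A_i$ are pairwise disjoint, since their boundaries are distinct disjoint curves. So $B$ has at least $n\geq3$ punctures, a contradiction. Hence $\phi(b)$ is nonseparating, and $Y'=Y_1'$ is a one-holed torus. Its boundary is $\phi(z)$, where $z=\partial Y(a,b)$.

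In the model, let $x$ bound a neighborhood of the segment from $(\frac12,\frac12)$ to $(\frac32,\frac12)$, and let $y=a_2$. Then $x$ and $y$ are distinct and disjoint, $x$ crosses $a$ but not $b$, and $y$ crosses $b$ but not $a$. Both cross $z$, for otherwise $x$ or $y$ would lie in $Y(a,b)$, giving $x=b$ or $y=a$. Therefore $\phi(x)$ and $\phi(y)$ contain disjoint essential arcs of $Y'$, the first missing $\phi(b)$ and the second missing $\phi(a)$. Collapse $\partial Y'$ to a point. The arcs become nonseparating simple loops in a torus that meet only at this point. Up to sign they are homologous to $\phi(b)$ and $\phi(a)$, being disjoint from them. So $\gin(\phi(a),\phi(b))\leq1$, and equality holds by superinjectivity.

A diagonal of $a$ and $b$ is disjoint from $z$ and meets each of $a$ and $b$ once. By what we have just shown, its image is disjoint from $\phi(z)$ and meets each of $\phi(a)$ and $\phi(b)$ once. The image thus lies in $Y'=Y(\phi(a),\phi(b))$ and is a diagonal. The two images differ since $\phi$ is injective.
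\end{proof}

\begin{lem}\label{frame}
On any frame $F$, the map $\phi$ agrees with an element of $\Mod(S)$.
\end{lem}

\begin{proof}
By Lemma~\ref{one}, $\phi(F)$ is a frame. In view of the model, it suffices to see that $\phi$ preserves the relation of being consecutive along $b$. Now $a_i$ and $a_j$ are consecutive exactly when some curve crosses both of them and no other $a_k$, since both conditions say that they lie in one component of the complement of the other $a_k$. The same test applies in $\phi(F)$, and $\phi$ takes a curve passing the test to another such curve. So $\phi$ takes the $n$ consecutive pairs of $F$ to those of $\phi(F)$.
\end{proof}

\p{Good frames.} The \emph{diagonals of a frame} $F$ are the curves $T_c^{\pm1}(d)$, where $c,d\in F$ cross. By \eqref{diag}, these are the $2n$ curves $T_b^{\pm1}(a_i)$. Say that $F$ is \emph{good} if $\phi$ fixes each of its curves and each of its diagonals.

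\begin{lem}\label{sign}
If $\phi$ fixes each curve of a frame $F$ and one diagonal of $F$, then $F$ is good.
\end{lem}

\begin{proof}
Say $\phi$ fixes $e=T_b^k(a_i)$, where $k=\pm1$. By Lemma~\ref{one}, $\phi$ permutes the pair $\{T_b^k(a_j),T_b^{-k}(a_j)\}$ for each $j$. The first of these curves is disjoint from $e$, while the second has algebraic intersection number $\pm2$ with $e$. So $\phi$ cannot exchange them.
\end{proof}

\begin{lem}\label{step}
If $F$ is good, $c\in F$, and $k=\pm1$, then $T_c^k(F)$ is good.
\end{lem}

\begin{proof}
Each curve of $T_c^k(F)$ is a curve or a diagonal of $F$, so it is fixed. Choose $d\in F$ crossing $c$. Then $c$ and $T_c^k(d)$ are crossing curves of $T_c^k(F)$, so the fixed curve $d=T_c^{-k}(T_c^k(d))$ is a diagonal of $T_c^k(F)$. Apply Lemma~\ref{sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{si}]
Choose a frame $F$. By Lemma~\ref{frame}, after composing $\phi$ with a mapping class we may assume that it fixes each curve of $F$. It then permutes the two curves $T_b^{\pm1}(a_1)$. The reflection $r$ exchanges them, so after composing with $r$ if necessary, $F$ is good by Lemma~\ref{sign}. We claim that $\phi$ is now the identity.

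If $g\in\PMod(S)$ and $g(F)$ is good, then by Lemma~\ref{step} so is
\[ gT_c^{\pm1}(F)=T_{g(c)}^{\pm1}(g(F)) \]
for every $c\in F$. Since these $T_c$ generate $\PMod(S)$, the frame $g(F)$ is good for all $g\in\PMod(S)$. As $\PMod(S)$ is transitive on nonseparating curves, $\phi$ fixes all of them.

Let $z$ be a separating curve. By injectivity $\phi(z)$ is separating, and by superinjectivity $z$ and $\phi(z)$ are disjoint from the same nonseparating curves. The nonseparating curves disjoint from a separating curve lie in its genus one side and fill that side. So $z$ and $\phi(z)$ have the same genus one side, and $\phi(z)=z$.
\end{proof}

\section{Proof of Main Theorem~\ref{main2}}

The passage from curves to groups follows Ivanov \cite{iv} and Irmak \cite{ir}; for related arguments with abelian subgroups of maximal rank see \cite{im} and \cite{as}. It is omitted in \cite{bm}, and we include it to make the proof complete. We use two standard facts about $\Mod^+(S)$, for which see \cite{blm} and \cite{ivb}.

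\begin{enumerate}
\item[(A)] An abelian subgroup has rank at most $n$.
\item[(B)] If $t$ has infinite order and its centralizer is not virtually cyclic, then its centralizer preserves a nonempty set of disjoint curves, the canonical reduction system of $t$.
\end{enumerate}

\p{Powers of Dehn twists.} Let $\Gamma$ and $\rho$ be as in Main Theorem~\ref{main2}. Put $N=2\cdot[\Mod(S):\Gamma]!$, so that $t_a=\rho(T_a^N)$ is defined and lies in $\Mod^+(S)$ for every curve $a$.

\begin{lem}\label{twist}
For every curve $a$ there is a unique curve $\phi(a)$ such that $t_a$ and $T_{\phi(a)}$ have a common nontrivial power.
\end{lem}

\begin{proof}
Extend $a=p_1$ to a pants decomposition $\{p_1,\dots,p_n\}$. The $t_{p_i}$ generate a copy of $\Z^n$, so (B) applies to $t_a$. Let $c$ be a curve of its canonical reduction system. This system has at most $n$ curves, so with $m=n!$ we have:
\begin{equation}\label{comm}
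\text{if $d$ is disjoint from $a$, then $t_d^m$ fixes $c$ and commutes with $T_c$.}
\end{equation}
In particular $T_c$ and the $t_{p_i}^m$ generate an abelian group. By (A), there are $k\neq0$ and multiples $k_i$ of $N$ with
\[ T_c^k=\rho(M),\qquad M=T_{p_1}^{k_1}\cdots T_{p_n}^{k_n}. \]
For $i>1$, take a curve $d$ that crosses $p_i$ and no other $p_j$. By \eqref{comm} and the injectivity of $\rho$, the element $T_d^{Nm}$ commutes with $M$, and hence with $T_{p_i}^{k_i}$. So $k_i=0$. Thus $T_c^k=\rho(T_a^{k_1})$, and we set $\phi(a)=c$. Uniqueness holds because twists about distinct curves have no common nontrivial power.
\end{proof}

\p{The action on curves.} The next lemma is well known, and frames give a quick proof.

\begin{lem}\label{faithful}
If $h\in\Mod(S)$ fixes every curve, then $h=1$.
\end{lem}

\begin{proof}
Take a frame. Since $h$ fixes $a_1$, $b$ and $T_b(a_1)$, it preserves orientation. By the Alexander method \cite[Section 2.3]{fm}, $h$ has a representative preserving each curve of the frame. This representative fixes the $n\geq3$ points $a_i\cap b$, so it preserves the direction of $b$, and therefore that of each $a_i$. It can thus be isotoped to the identity on the frame, and then on the complementary once-punctured squares.
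\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
The injection $\rho$ preserves commuting and noncommuting, so the map $\phi$ of Lemma~\ref{twist} is superinjective. By Theorem~\ref{si} it agrees with some $f\in\Mod(S)$. Let $g\in\Gamma$. Applying $\rho$ to $gT_a^Ng^{-1}=T_{g(a)}^{\pm N}$ and passing to powers, we find $\rho(g)(\phi(a))=\phi(g(a))$ for every curve $a$. So $\rho(g)f$ and $fg$ agree on all curves, and $\rho(g)=fgf^{-1}$ by Lemma~\ref{faithful}.
\end{proof}

\p{Remark.} The count of punctures in Lemma~\ref{one} shows why three punctures are needed. A twice-punctured disk can share a puncture with two disjoint disks, but not with three. For $n=2$ a nonseparating curve can indeed be sent to a separating one, as in Section~3.

\end{document}
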